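# On path-cycle decompositions of graphs of given girth and odd distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-pc decomposition of a graph is a partition of its edges into paths and cycles of length at least $k$. Jiménez and Wakabayashi determined which triangle-free graphs with odd distance at least $3$ have a $4$-pc decomposition. For every $k\ge 3$, we characterize the graphs with girth at least $k$ and odd distance at least $k-1$ that have a $k$-pc decomposition. We also show that the problem becomes NP-complete if either hypothesis is weakened, however strong the other one is made. This determines its complexity for every $k\ge3$ and all lower bounds on the girth and the odd distance.

## 1 Introduction

Graphs in this paper are finite and simple. A *decomposition* of a graph is a family of subgraphs, its *members*, whose edge sets partition the edge set of the graph. It is a *$k$-pc decomposition* if every member is a path or a cycle with at least $k$ edges. A vertex is *odd* if its degree is odd. The *odd distance* of a graph is the least distance between two odd vertices, and is infinite if there are none.

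Much of the interest in path decompositions comes from the following open problem.

**Conjecture (Gallai).** *The edges of a connected $n$-vertex graph can be partitioned into at most $\lceil n/2\rceil$ paths.*

Lovász [8] showed that $\lfloor n/2\rfloor$ paths and cycles always suffice. In a sparse graph, one way to obtain few members is to make all of them long. With this motivation, Jiménez and Wakabayashi [6] proved that a connected triangle-free graph with odd distance at least $3$ has a $4$-pc decomposition exactly when it is not one of their *hanging-square graphs*. They deduced the conjecture for planar graphs in this class, and raised the case of odd distance $2$ as a problem.

The planar consequence has since been extended to triangle-free planar graphs [3], planar graphs [1] and $K_5$-minor-free graphs [12]. To our knowledge, the characterization itself has not been extended. In related work, Kostochka and Tashkinov [7] determined the $2$-edge-connected graphs that decompose into paths of length at least $3$. For the complexity of decompositions with prescribed members or lengths in general graphs, see [4, 10].

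### Contributions

A graph with girth and odd distance at least $k$ always has a $k$-pc decomposition, since every graph decomposes into cycles and paths between odd vertices. The first nontrivial class is therefore
$$\mathcal G_k=\{G:\ G\text{ has girth at least }k\text{ and odd distance at least }k-1\}.$$
We treat it for every $k\geq 3$. The answer depends on the parity of $k$, and its terms are defined in Section 2.

**Theorem 1.** *Let $k\ge4$ be even. A connected graph in $\mathcal G_k$ has a $k$-pc decomposition if and only if it is not a hanging graph.*

The case $k=4$ is the main theorem of [6]. For odd $k$ the answer resembles the matching conditions of Hall and Tutte.

**Theorem 2.** *Let $k\ge3$ be odd. A graph $G\in\mathcal G_k$ has a $k$-pc decomposition if and only if, for every set $X$ of centers, $G-X$ has at most $\frac12\sum_{v\in X}\deg(v)$ critical components.*

Unless $\mathrm{NP}=\mathrm{coNP}$, no good characterization exists under weaker bounds.

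**Theorem 3.** *For all fixed $g$ and $d$, deciding whether a graph has a $k$-pc decomposition is NP-complete*

1. *on graphs with girth at least $g$ and odd distance at least $k-2$, for each $k\ge3$;*
2. *on graphs with girth at least $k-1$ and odd distance at least $d$, for each $k\ge4$.*

For $k=4$, part 1 confirms the suspicion expressed in [6] that odd distance $2$ admits no comparable characterization.

**Corollary 4.** *Fix $k,g\ge3$ and $d\ge1$, and consider the graphs with girth at least $g$ and odd distance at least $d$. If $g\ge k$ and $d\ge k$, all of them have a $k$-pc decomposition. If $g\ge k$ and $d=k-1$, its existence can be decided in polynomial time. In all other cases the problem is NP-complete.*

Skeletons, bunches and building paths generalize notions of [6], where the idea of moving a path that is too short through the graph also appears. The construction in Section 3.3 is modelled on the alternating trees of matching theory [5].

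### Organization of the paper

Section 2 defines the obstructions. Section 3 proves the results above, using exchange lemmas whose proofs are collected in Section 4. We end with some remarks in Section 5.

## 2 Hanging graphs and critical components

We write $|H|$ for the number of edges of $H$, $P(x,y)$ for the subpath of $P$ between $x$ and $y$, and $+$ for the union of edge-disjoint subgraphs. The *height* $h(x)$ of a vertex is its distance to the nearest odd vertex.

First let $k=2m$.

**Definition 1 (Skeletons).** A *skeleton* is a tree with odd distance at least $k-1$ in which every vertex has height at most $m-1$.

A *bunch* with *joints* $x,y$ is the union of a positive even number of internally disjoint $x$–$y$ paths of length $m$, called *strands*.

**Definition 2 (Hanging graphs).** A graph $G$ is *hanging* if it is the edge-disjoint union of a skeleton $S$ and some bunches, the inner vertices of all strands have degree $2$ in $G$, and the joints $x,y$ of each bunch $B$ can be named so that one of the following holds.

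- (*1-bunch*) We have $x\in S$, and all edges at $y$ belong to $B$.
- (*2-bunch*) The joints are the ends of a path $S(x,y)$ of length $m$ in $S$ whose inner vertices have degree $2$ in $G$, and $x$ has degree at most $2$ in $G-E(B)$.

Now let $k=2r+1$ and $G\in\mathcal G_k$. A *center* is a vertex of height $r$. A *leg* is a path of length $r$ starting at an odd vertex; its other end is its only center. A $k$-cycle is *pendant* if all its vertices but one have degree $2$.

Let $X$ be a set of centers. An *$X$-leg* is a leg ending in $X$, and an *$X$-loop* is a $k$-cycle with exactly one vertex in $X$. In both cases the vertex in $X$ is the *base*.

**Definition 3 (Critical components).** A component $K$ of $G-X$ is *critical* if one can choose $X$-legs, $X$-loops and pendant cycles avoiding $X$, which together cover exactly the edges with an end in $K$, so that:

- (K1) deleting $X$ from the union of the chosen legs and loops leaves a tree;
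- (K2) a chosen loop meets no chosen pendant cycle, and every chosen leg or loop that meets it in $K$ has the same base.

The chosen legs and loops may share edges. For example, when $k=3$ the centers are the neighbours of odd vertices. A critical component is then either one odd vertex with some pendant triangles, or a tree whose vertices all have the same unique neighbour in $X$.

## 3 Proof of the main results

Except in Section 3.5, we assume $G\in\mathcal G_k$. Theorems 1 and 2 each rest on two facts.

- **Fact 1.** A graph without a $k$-pc decomposition has the stated obstruction (Propositions 7 and 10).
- **Fact 2.** The obstruction excludes a $k$-pc decomposition (Propositions 12 and 13).

A *$T$-path* is a path joining two odd vertices. It is *short* if its length is $k-1$, in which case it is a shortest path, and *long* otherwise. A decomposition into $T$-paths and cycles is *standard* if each odd vertex is an end of exactly one path. Any edge-disjoint $T$-paths with distinct ends extend to a standard decomposition.

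The next two observations follow directly from the bounds on the girth and the odd distance. We often use them without mention.

**Observation 1.** Two distinct paths with the same ends have total length at least $k$. Hence a path of length less than $k/2$ is the only shortest path between its ends, and a $k$-cycle contains a shortest path between any two of its vertices. If a $k$-cycle shares two vertices with an edge-disjoint shortest path or $k$-cycle, then $k$ is even and these vertices are at distance $k/2$. A closed trail of length less than $2k$ is a cycle.

**Observation 2.** A vertex at distance $i\le(k-1)/2$ from an odd vertex has height $i$, and is at distance at least $k-1-i$ from all other odd vertices. Two short paths without a common end can meet only in their middle vertex. Two short paths with exactly one common end share an initial segment of length at most $(k-1)/2$.

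Let $P$ be a short path. A *rescuer* of $P$ is a subgraph, edge-disjoint from $P$, of one of two forms:

- a cycle longer than $k$ that meets $P$;
- $C+C'$, where $C$ is a $k$-cycle meeting $P$ in exactly one vertex $x$, and $C'$ is a cycle that meets $C$ and avoids $x$.

By Lemma 14, a short path together with a rescuer has a $k$-pc decomposition.

If $h(x)<(k-1)/2$, a *building path at $x$* is a $T$-path that $x$ divides into two *halves* of length $k-1-h(x)$. Lemma 15 shows that any other $T$-path through such a vertex of $P$ can be combined with $P$ to give two long paths.

### 3.1 Properties of skeletons

Let $k=2m$ and let $S$ be a skeleton with $p$ odd vertices. The balls of radius $m-1$ around the odd vertices partition $S$ into $p$ subtrees. The remaining $p-1$ edges are the *cross edges*. Each of them joins two vertices of height $m-1$, and they are exactly the middle edges of the short paths.

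**Lemma 5.** *Every edge of a skeleton $S$ lies on a short path. For each short path $P$ of $S$, there is a standard decomposition of $S$ whose only short path is $P$.*

*Proof.* From an edge inside a ball, walk away from the odd vertex of the ball. The vertices reached have even degree, so the walk continues until it uses a cross edge. This proves the first statement.

Contract the balls and orient the other cross edges towards that of $P$. For each odd vertex outside $P$, take the path of length $m$ that starts there and ends with the outgoing cross edge of its ball. These paths are edge-disjoint from each other and from $P$.

Pair the edges of $S-E(P)$ at each vertex so that these paths become initial segments of the resulting trails. Since $S$ is a tree, the trails are paths. Each contains two of the segments, so it has length at least $2m$. ∎

### 3.2 Finding the obstruction for even $k$

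Let $k=2m$.

**Lemma 6.** *If $G$ is connected, it has a standard decomposition with at most one short path.*

*Proof.* We may assume that $G$ has odd vertices. Decompose $G$ into open trails so that each odd vertex is an end of exactly one trail and no even vertex is an end. Call a trail *poor* if it contains no long path between its ends. Choose the decomposition with the fewest poor trails. It suffices to show that there is at most one.

Otherwise, choose it in addition so that two poor trails $W,W^*$ are as close as possible. If they meet, let $W'=W^*$ and let $x$ be any vertex of $W'$. If not, let $x$ be the second vertex of a shortest path from $W$ to $W^*$, and let $W'$ be the trail containing the first edge of that path.

Traverse $W'$ from one end $a'$ to the other end $b'$, and let $y$ be the first vertex met on $W$. Choose the direction so that $x$ occurs at or after $y$. Let $P\subseteq W$ be a short path between the ends of $W$. A path in $W$ from $y$ to $P$ can be continued along $P$ to either end, and the two resulting lengths differ because $|P|$ is odd. Add an $a'$–$y$ path from the initial part of $W'$. We get two $T$-paths of different lengths, so one of them, $Q$, is long.

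One component of $(W+W')-E(Q)$ contains its two odd vertices and the final part of $W'$, hence $x$. Add all other components to $Q$. This decomposes $W+W'$ into a trail that is not poor and a trail containing $x$, contrary to our choice. ∎

**Proposition 7.** *If $G$ is connected and has no $k$-pc decomposition, then $G$ is hanging.*

*Proof.* By Lemma 6, some standard decomposition $\mathcal D$ has exactly one short path. Let $S$ be the component containing it in the union of the paths of $\mathcal D$.

**Claim 1.** *$S$ is a skeleton.*

Start with the short path and add the paths of $\mathcal D$ one at a time. Suppose that their union $S'$ is a skeleton and that another path $Q$ meets $S'$ in $x$. By Lemma 5 we can redecompose $S'$ so that its only short path contains $x$. By Lemma 15, $Q$ is a building path at $x$. Thus $x$ is the middle vertex of $Q$, and so it is the only vertex of $Q$ in $S'$. The graph $S'+Q$ is a tree whose vertices all lie on short paths, so it is a skeleton. This proves the claim.

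For each short path $P$ of $S$, Lemma 5 now gives a standard decomposition $\mathcal D_P$ that agrees with $\mathcal D$ outside $S$ and has $P$ as its only short path. No union of members of $\mathcal D_P$ that includes $P$ has a $k$-pc decomposition. By Lemma 14, every cycle of $\mathcal D$ that meets $S$ has length $k$. Let $C$ be such a cycle.

**Claim 2.** *If $C$ meets a short path $P$ of $S$ in two vertices $x,y$, then $C+P(x,y)$ consists of three $x$–$y$ paths of length $m$ whose inner vertices have degree $2$ in $G$.*

The lengths are given by Observation 1. Let $a,x,y,b$ occur in this order on $P$, where $a,b$ are its ends, and let $A_1,A_2$ be the $x$–$y$ arcs of $C$. Suppose that another member $M$ of $\mathcal D_P$ contains an inner vertex $z$ of one of the three paths. These paths are interchangeable, so assume $z\in P$.

Suppose that $M$ meets $P+C$ only in $z$. It is a building path at $z$ or a $k$-cycle, so it splits into two paths $M_1,M_2$ from $z$ of length at least $m$. Then
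$$P(a,x)+A_1+P(y,z)+M_1,\qquad P(b,y)+A_2+P(x,z)+M_2$$
form a $k$-pc decomposition of $P+C+M$, a contradiction.

This covers the case in which $M$ is a path. Indeed, Lemma 15 applies to each of the three short $a$–$b$ paths, so $M$ meets them only in its middle vertex.

Hence $M$ is a cycle containing a path $E$ from $z$ to another vertex $z'$ of $P+C$, with no inner vertex on $P+C$. We find a long $a$–$b$ path, which is again a contradiction.

- If $z'\in P(x,y)$, replace $P(z,z')$ by the longer path $E$.
- If $z'$ is an inner vertex of $A_j$, the two $a$–$b$ paths that cross between $P$ and $A_j$ along $E$ have total length $2(k-1)+2|E|$.
- Otherwise, by symmetry, $z'$ lies beyond $y$. Take $P(a,x)+A_1+P(y,z)+E+P(z',b)$.

**Claim 3.** *If $C$ meets every short path of $S$ at most once, then only one vertex of $C$ lies on a path of $\mathcal D$.*

Let $x\in C\cap S$ and let $P$ be a short path of $S$ through $x$. Suppose that a path $Q$ of $\mathcal D_P$ contains $w\in C-x$. By Lemmas 16 and 15, $Q$ meets $P$ and is a building path at some $z\in P$.

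Let $a$ be the end of $P$ nearer to $z$. Let $H_0$ be the part of $P$ beyond $z$, and let $H_1,H_2$ be the halves of $Q$. Write $b_j$ for the far end of $H_j$. Each $P(a,z)+H_j$ is short, so it meets $C$ at most once. We may therefore assume $x\in H_0-z$ and $w\in H_1-z$, and by symmetry $|H_0(z,x)|\ge|H_1(z,w)|$.

Let $A,A'$ be the $x$–$w$ arcs of $C$, with $A'$ avoiding $H_2$. Then
$$P(a,z)+H_0(z,x)+A+H_1(w,b_1),\qquad H_0(b_0,x)+A'+H_1(w,z)+H_2$$
are edge-disjoint paths. The first is longer than $P(a,z)+H_1$, and the second has length at least $|H_0|+|H_2|\ge k$. This contradiction proves the claim.

Let $C$ and $x$ be as in Claim 3. By Lemma 14, any other cycle $C'$ of $\mathcal D$ that meets $C-x$ contains $x$. It therefore shares with $C$ exactly $x$ and the opposite vertex $y$. Since $\deg(x)>2$ and $y\notin S$, the cycle $C'$ also falls under Claim 3. Thus the cycles through $x$ and $y$ form a 1-bunch.

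Group the cycles of Claim 2 into bunches according to their vertices $x,y$. The union of $S$ and all these bunches contains every edge at each of its vertices, so it is $G$.

It remains to check the degree condition for a bunch $B$ with joints $x,y\in S$. Let $P$ be a short path containing $S(x,y)$, with $a,x,y,b$ in order. Suppose that both joints have degree at least $3$ in $G-E(B)$. Then $\mathcal D_P$ has members $M\ni x$ and $N\ni y$ outside $P+B$. As in Claim 2, they split into paths $M_1,M_2$ from $x$ and $N_1,N_2$ from $y$, all of length at least $m$.

Deleting the edges of $B+S(x,y)$ separates $M$ and $P(a,x)$ from $N$ and $P(y,b)$. Hence, if $A_1+A_2$ is a cycle of $\mathcal D$ in $B$, then
$$P(a,y)+N_1,\qquad P(b,y)+A_1+M_1,\qquad M_2+A_2+N_2$$
are paths of length at least $k$, a contradiction. ∎

### 3.3 Finding the obstruction for odd $k$

Let $k=2r+1$. A *pair* is a short path together with a rescuer, and its center is that of the path. It is a *lasso* if the rescuer is a cycle that meets the path only in its center.

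A *state* is a standard decomposition in which some short paths have been grouped with cycles into pairs. Its members are thus long paths, pairs, the remaining short paths, called *exposed*, and the remaining cycles, called *free*. A state is *optimal* if it has the fewest exposed paths and, subject to this, the fewest pairs that are not lassos.

The following lemma is proved in Section 4.

**Lemma 8.** *Let $P$ be an exposed path with center $v$ in an optimal state.*

*(i) A free cycle that meets $P$ has length $k$ and meets $P$ in one vertex. If this vertex is not $v$, the cycle is pendant.*

*(ii) A long path of the state through $v$ has a leg ending at $v$ and meets $P$ only in $v$. A pair through $v$ has center $v$. If such a pair is not a lasso, it meets $P$ only in $v$, and its rescuer meets its short path in exactly one vertex.*

*(iii) Let $H$ be $P$ or a free cycle through $v$. Let $x\in H-v$ and $\delta=\operatorname{dist}(v,x)$. Every other member containing $x$ is of one of the following types.*

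- *(a) A building path at $x$. Here $H=P$.*
- *(b) A lasso with center $v$ whose cycle consists of two $v$–$x$ paths $A_1,A_2$ of length $k-\delta$ and meets $H$ only in $v$ and $x$.*
- *(c) A long path $L+A+\tau$, where $L$ is a leg ending at $v$, $A$ is a $v$–$x$ path of length $k-\delta$, and $\tau$ has length $r-\delta$ and meets $H$ only in $x$. Here $H$ is a cycle.*
- *(d) A pendant cycle. Here $H=P$.*

*In particular, no $T$-path of the state contains a center lying on $H-v$.*

We cut a state into *parts*. Each free cycle is a part. So is each of the two legs at the ends of a $T$-path of the state, unless the path belongs to a pair whose rescuer meets that leg outside the center. What remains of a long path or a pair is one further part, its *body*. The body of a long path is *attached* at its two ends, and that of a pair at the center. The *small parts at $v$* are the free cycles through $v$ and the parts that are legs ending at $v$.

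**Lemma 9.** *Let $v$ be the center of an exposed path $P$ in an optimal state. There are more than $\deg(v)/2$ small parts at $v$, and any two meet only in $v$. Every other part containing $v$ is a body attached at $v$. Each leg among the small parts lies on an exposed path of an optimal state obtained by exchanging legs at $v$.*

*Proof.* We count using Lemma 8. An exposed path through $v$ has two edges and two small parts at $v$. A free cycle or a long path has two edges and one small part. A pair has four edges and two small parts if its rescuer contains $v$, and otherwise two edges and one small part. This gives the count and the statement on bodies. Disjointness follows from Observations 1 and 2.

A long path or pair through $v$ meets at least one leg of $P$ only in $v$. Exchange that leg with the given one. ∎

**Proposition 10.** *If $G$ has no $k$-pc decomposition, then some set $X$ of centers violates the condition of Theorem 2.*

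*Proof.* Fix an optimal state $\mathcal D$. By Lemma 14 it has an exposed path. We grow a union $F$ of parts of $\mathcal D$ and a set $X\subseteq V(F)$ of centers. The parts of $\mathcal D$ not in $F$ are *outer*.

An optimal state is *admissible* if every outer part is a part of it, of the same kind, and is joined at vertices outside $X$ to the same parts as in $\mathcal D$. An admissible state remains so when $F$ and $X$ grow. We maintain three properties.

- **(I1)** An outer part that contains $u\in X$ is a body attached at $u$.
- **(I2)** $F$ is the union of chosen $X$-legs, $X$-loops and pendant cycles, with which every component of $F-X$ satisfies (K1) and (K2). There are more than $\frac12\sum_{u\in X}\deg_G(u)$ such components.
- **(I3)** For each vertex $x$ of a chosen leg or loop there is an admissible state $\mathcal D_x$ with an exposed path $P$ whose center $v$ is in $X$. If $x\in X$, then $x=v$. If $x\notin X$ lies on a chosen loop, then it lies on a free cycle $H$ through $v$ that is a chosen loop. Otherwise $x$ lies on a chosen leg of $H=P$.

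Initially $X$ consists of the center of one exposed path, and $F$ is the union of the small parts there, all of them chosen. Lemma 9 gives the three properties.

If no outer part meets $F-X$, the components of $F-X$ are critical components of $G-X$, and we are done. Otherwise take an outer part $\pi$ containing a vertex $x\in F-X$, *giving priority to cycles of lassos*.

Let $P,v,H$ be as in (I3), and let $c\subseteq H$ be the shortest $x$–$v$ path. If $H=P$, name its ends $a,b$ so that $x\in P(a,v)$. By (I1), $P$ and $H$ lie in $F$. So the member of $\mathcal D_x$ containing $\pi$ has one of the four types of Lemma 8:

- In type (a), $\pi$ is a body of even length with middle vertex $x$.
- In type (b), $\pi$ is the cycle of the lasso, and $x$ is opposite to its center.
- In type (c), $\pi$ is the leg containing $\tau$. We have $h(x)=r-\delta<r$, and the body $\pi'$ has odd length $2h(x)+1$.
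- In type (d), $x$ is the only vertex of $\pi$ of degree greater than $2$.

This description applies to every outer part and every vertex of $F-X$ on it. In type (c), it shows that the center at which $\pi$ ends is not in $F-X$, and by (I1) that center is not in $X$ either. Thus $\pi'$ is outer and is joined to $\pi$ in every admissible state. Being a path body of odd length, $\pi'$ avoids $F-X$.

In all four types, then, $x$ is determined by $\pi$. Put $\sigma=\pi+\pi'$ in type (c) and $\sigma=\pi$ otherwise. We have shown that **$\sigma$ meets $F-X$ only in $x$**. By (I1), it meets $X$ at most in its ends in type (a), only in $v$ in types (b) and (c), and nowhere in type (d). Add $\sigma$ to $F$. The choices below then preserve (K1), and we check the remaining properties.

*Type (d).* Choose $\pi$. Since $H=P$, the vertex $x$ is on no chosen loop, so (K2) holds.

*Type (c).* Choose the loop $c+A$ and the leg $\tau+c$. As $c$ lies on the chosen loop $H$, (K2) holds. Let $c'$ be the other $x$–$v$ arc of $H$.

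For the new vertices on $A$, replace $H$ and the long path by the free cycle $c+A$ and the long path $L+c'+\tau$. For the new vertices on $\tau$, replace $P$, $H$ and the long path by the exposed path $L+c+\tau$ and the lasso formed by $P$ and $c'+A$. These states give (I3).

*Type (b).* Choose the loops $c+A_1$ and $c+A_2$. If $H=c+c'$ is a cycle, (K2) holds as before. For (I3), make $c+A_j$ free and use $c'+A_{3-j}$ as the cycle of the lasso.

Suppose that $H=P$. Replace $P$ and the lasso by the free cycle $c+A_j$, the long path formed by $P(a,x)+A_{3-j}$ and one leg of the lasso, and the exposed path formed by the two remaining legs. This gives (I3) for all vertices of $c+A_j$.

To check (K2), note that no earlier step of type (a) or (d) took place at a vertex $y\in c-v$. At that time $y$ would have been on a chosen leg from $a$. That leg contains $x$, so $\pi$ would have had priority. Hence no chosen pendant cycle meets $c$, and a chosen leg could branch off $c-v$ only at a vertex of a chosen loop. Since $P(a,v)$ is chosen, (K2) for the old choices shows that all chosen legs and loops meeting $c-v$ have base $v$.

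*Type (a).* Let $Q_1,Q_2$ be the halves of the building path, and let $v_j\in Q_j$ be the ends of $\pi$. Add $v_1,v_2$ to $X$ and choose the legs $P(a,x)+Q_j(x,v_j)$.

By (K2) and Observation 1, a chosen leg that meets a chosen loop outside $X$ stays on it up to the base. As $x$ is on no chosen loop, $P(a,x)$ avoids them all, and (K2) persists. For (I3), use the state $\mathcal D^j$ with exposed path $P(a,x)+Q_j$ and long path $P(b,x)+Q_{3-j}$.

If $v_j$ is new in $X$, it was not in $F$ before this step. By Lemma 9, $\mathcal D^j$ has at least $\deg(v_j)/2$ small parts at $v_j$ besides the new leg from $a$, and they are outer. Add them to $F$ one at a time and choose them. Lemma 9 gives (I1) and (I3). For (I2), it suffices to show that each such part $\rho$ meets the current $F$ only in $v_j$, for then it gives a new component.

By (I1), $\rho$ avoids the old set $X$. It avoids $v_{3-j}$: a leg has only one center, and for a cycle we apply the last sentence of Lemma 8 to $\mathcal D^j$. Suppose that $\rho$ contains $y\in F-X$, and apply Lemma 8 to $\mathcal D_y$.

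The part $\rho$ is not a cycle pendant at $y$, because $v_j$ also lies on $\pi$. So $\rho$ is the last leg of a path $Q^*$ of type (c). The first replacement described for type (c) puts $v_j$ on a free cycle through the center of an exposed path, and that center is not $v_j$.

In every state $\mathcal D_y$ defined so far, the edge of $\pi$ at $v_j$ lies on a leg other than $\rho$ or on a path body of even length. It therefore belongs to a $T$-path other than $Q^*$, which the replacement leaves intact. This contradicts the last sentence of Lemma 8.

Each step enlarges $F$, so the process ends. ∎

### 3.4 The obstructions exclude $k$-pc decompositions

Fix a $k$-pc decomposition. For an edge $e$ at a vertex $z$, let $t(z,e)$ be the number of edges traversed when we leave $z$ along $e$ and follow the member containing $e$ to its end. Put $t(z,e)=\infty$ if the member is a cycle. If $t(z,e)<k$, the path has a second edge $e'$ at $z$, the *partner* of $e$, and $t(z,e)+t(z,e')\ge k$.

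Let $h(z)<k/2$. An edge $e$ is *low* at $z$ if $t(z,e)\le h(z)$. It is an *exit* at $z$ if it is the partner of a low edge or the first edge of a path starting at $z$. An exit satisfies $t(z,e)\ge k-h(z)$, so it is not low. An exit $zz'$ with $h(z')=h(z)+1$ is low at $z'$. A set of edges at $z$ is *balanced* if it contains at least as many low edges as exits.

**Lemma 11.** *If $A$ is balanced and $z$ is odd or has a low edge outside $A$, then $z$ has an exit outside $A$. The edges at $z$ of a pendant cycle or 1-bunch attached at $z$ form a balanced set.*

*Proof.* The number of exits at $z$ equals the number of low edges plus the number of paths ending at $z$. This gives the first statement.

For the second, follow the path from an exit $e$ into the cycle or bunch. It runs along $s\ge k-h(z)>k/2$ edges of a $k$-cycle through $z$ and stops before returning to $z$. The other edge $e'$ of that cycle at $z$ has $t(z,e')\le k-s\le h(z)$. Different exits give different edges $e'$. ∎

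**Proposition 12.** *A hanging graph in $\mathcal G_k$ has no $k$-pc decomposition.*

*Proof.* Suppose that it has one. For a 2-bunch $B$ with joints named as in Definition 2, call $B+S(x,y)$ a *theta*. By Lemma 5, $S(x,y)$ lies on a short path. Hence it contains a cross edge, and $h(x)+h(y)=m-1$.

Call the theta *closed* if $x$ is odd or the only edge at $x$ outside the theta is low. In that case its edges at $y$ are balanced. Indeed, a path entering it through an exit at $y$ has at least $m+1+h(x)$ edges after $y$, so it cannot leave the theta at $x$, and the proof of Lemma 11 applies.

For $z\in S$, let $A(z)$ consist of the edges at $z$ in 1-bunches and in closed thetas with $y=z$. This set is balanced. From each odd vertex $a$, walk by leaving every vertex $z$ through an exit outside $A(z)$, and stop when that exit is a cross edge or belongs to a theta. Lemma 11 makes this possible, and until it stops the walk moves away from $a$ inside its ball. Assign $a$ to the theta if there is one, and otherwise to the cross edge.

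No cross edge is assigned twice, since its path would have at most $2m-1$ edges. No theta is assigned twice: if one walk enters it at $x$, it is closed, and no walk enters it at $y$. This is impossible, because there are fewer cross edges than odd vertices. ∎

**Proposition 13.** *For odd $k$, a graph in $\mathcal G_k$ with a $k$-pc decomposition satisfies the condition of Theorem 2.*

*Proof.* We show that each critical component $K$ has an edge $e$ to some $v\in X$ such that $t(v,e)\le r$ or $e$ lies on a cycle of the decomposition inside $K\cup\{v\}$. Assign to $K$ the edge $e$ and the other edge of its member at $v$. Different components then get disjoint pairs at $v$, which proves the bound.

Suppose that $K$ has no such edge. In the tree of (K1), call a component of the union of the chosen loops, with $X$ deleted, a *fan*. Call a component left after deleting the fans a *crown*. All loops of a fan have the same base. A chosen leg that meets a fan stays in it up to that base. Therefore a crown consists of initial segments of legs from a single odd vertex. Moreover, an edge leaving a fan at $w$, other than to its base $v$, goes to a crown, and then $\operatorname{dist}(v,w)=r-h(w)$.

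In a crown, start at the odd vertex and follow exits outside pendant cycles, using Lemma 11. We leave the crown by an edge $zw$ with $t(w,zw)\le h(w)$. By assumption $w\notin X$, so $w$ is in a fan. Let the crown *select* $zw$.

Consider a fan with $s$ edges to its base $v$. The shortest paths to $v$ partition it into $s$ subtrees. These are joined by exactly $s-1$ edges, and by the girth condition the ends of these edges are at distance $r$ from $v$.

Follow the member of each of the $s$ edges for $r+1$ steps from $v$. If it stays in the fan, its last step is a joining edge. Two of them cannot end with the same joining edge, since together they would form a cycle of the decomposition. So one of them, starting with $e$, leaves the fan at a vertex $w$ after exactly $r-h(w)$ steps. Let the fan select the edge by which it leaves.

Contracting the fans and crowns gives a tree in which every vertex selects an edge. Some edge is selected from both sides, and then $t(v,e)\le(r-h(w))+h(w)=r$, a contradiction. ∎

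This completes the proofs of Theorems 1 and 2.

### 3.5 Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Membership in NP is clear. We reduce from satisfiability with clauses of size $2$ or $3$ in which each variable occurs twice positively and once negatively. This problem is NP-complete by the construction of Tovey [11]: in a 3-SAT instance, replace the occurrences of each variable by new variables, link these by a cycle of implications, and rename literals.

*Part 1.* A *link* is a path of length $k-1$ whose inner vertices have degree $2$. Take a vertex for each clause, and attach a pendant link to it if the clause has size $2$. For each literal of the clause, take a *chain* $c_0,c_1,\dots,c_N$, where $c_0$ is the clause vertex. Join consecutive vertices by links, and attach a pendant link to each of $c_1,\dots,c_N$.

Each variable has a gadget, joined to the last vertices of its three chains by paths called *arms*. One arm is negative and two are positive.

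- For $k=2m$, the gadget is a vertex $v$ with a pendant path of length $m-1$, a negative arm of length $m-1$ and two positive arms of length $m$.
- For $k=2r+1$, the gadget is an edge $vw$. At $v$ there are a pendant path of length $r-1$, a negative arm of length $r$ and a positive arm of length $r+1$. At $w$ there are pendant paths of lengths $r-1$ and $r$, and a positive arm of length $r+1$.

For $k=3$, a pendant path of length $0$ means that its vertex is odd. Some path then starts there, and we regard its first edge as the partner of the pendant path.

The resulting graph $G$ has odd distance at least $k-2$. Choose the constant $N$ so that its girth is at least $\max(g,2k)$.

Suppose that $G$ has a $k$-pc decomposition. An odd vertex *starts* an incident link or arm if some path begins at that vertex along it. Every odd vertex starts something, and no link is started from both ends. So each clause vertex starts the first link of a chain, each later vertex of that chain starts the next link, and $c_N$ starts its arm. At the gadget, a pendant path or started arm of length $\ell$ has $t\le\ell$.

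We claim that if the negative arm is started, then neither positive arm is. For even $k$, the pendant path and the negative arm both need partners with $t\ge m+1$. Only unstarted positive arms qualify.

For odd $k$, the partners of the two pendant paths at $w$ must be $vw$ and the arm at $w$. Hence $t(v,vw)\le r+1$. If that arm is started, it must take the longer pendant path, and then $t(v,vw)\le r$. The pendant path at $v$ needs a partner with $t\ge r+2$, which can only be the positive arm at $v$, unstarted. The negative arm must then take $vw$, so $t(v,vw)\ge r+1$ and the arm at $w$ is unstarted too.

Thus the formula is satisfied by making a variable true exactly when one of its positive arms is started.

Conversely, take a satisfying assignment and one true literal in each clause. Let the vertices of its chain start forwards. In all other chains, let $c_1,\dots,c_N$ start backwards. Pair the two remaining edges at every chain vertex. In the gadgets, make the following pairs.

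| | Variable true | Variable false |
|---|---|---|
| $k$ even | pendant path with negative arm; the positive arms together | pendant path and negative arm each with a positive arm |
| $k$ odd, at $v$ | pendant path with negative arm; positive arm with $vw$ | pendant path with positive arm; negative arm with $vw$ |
| $k$ odd, at $w$ | $vw$ with shorter pendant path; arm with longer one | $vw$ with longer pendant path; arm with shorter one |

An unstarted arm continues along a whole link, and a trail that starts on a link continues past its other end. Hence all the resulting trails have length at least $k$. Cut them into pieces of lengths between $k$ and $2k-1$. By the girth bound, these pieces are paths.

*Part 2.* Let $k\ge4$ and $d\ge2$, and start from the same graph. If $k=4$, replace the pendant edge at each $v$ by a pendant triangle and a pendant path of length $2$. In any $4$-pc decomposition the triangle supplies an edge with $t=1$ at $v$, as the pendant edge did. In the trail decomposition above, one edge of the triangle replaces the pendant edge, and the other two join the new pendant path.

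Mark one non-end edge of every link, every edge $vw$, and the edge at the gadget of every arm or pendant path of length at least $2$. No marked edge is the first or last edge of one of our trails. Every path between odd vertices, and every cycle except the new triangles, contains a marked edge.

Replace each marked edge $xy$ by a *wire*: a path $xz_1\cdots z_dy$ with a pendant $(k-1)$-cycle at every $z_j$. The new graph $G'$ has girth $k-1$ and odd distance greater than $d$.

In a $k$-pc decomposition of $G'$, the two cycle edges at $z_j$ are partners of the two path edges. If a path arrives at $z_j$ with $t\le\alpha$, it uses at least $k-\alpha$ edges of the cycle. The other path then uses at most $\alpha-1$, and arrives at the next vertex with $t\le\alpha$. So a wire transmits upper bounds on $t$ just as a single edge does. The argument of Part 1 used only such bounds, so the formula is satisfiable.

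Conversely, follow each open trail of Part 1. When the current piece reaches $z_j$ with length $\alpha\ge2$, end it after $\max(1,k-\alpha)$ edges of the cycle, and start a new piece with the remaining edges. The new piece reaches the next vertex with length $\min(\alpha,k-1)$. Each finished piece has length at least $k$. So does the last piece, because the trail has length at least $k$ and does not end with a marked edge.

On a closed trail, cut every cycle after one edge; again all pieces have length at least $k$. All pieces are paths, since the unmarked edges contain no cycle other than the triangles already cut. ∎

*Proof of Corollary 4.* Only the polynomial case remains, and it follows because the proofs of Fact 1 are constructive. Each exchange in them and in Section 4 needs only path searches and cycle decompositions of graphs with even degrees.

For even $k$, work in each component. Every step of Lemma 6 reduces the number of poor trails or their least distance. The proof of Proposition 7 then produces a decomposition or shows that the component is hanging.

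For odd $k$, run the construction of Proposition 10 from an arbitrary state. It uses optimality only through Lemma 8, applied to polynomially many states with the same numbers of exposed paths and of non-lasso pairs. If the conclusion of Lemma 8 fails for one of them, its proof gives a better state, and we restart. After $O(|V(G)|^2)$ restarts we reach a state without exposed paths or a set $X$ violating Theorem 2. ∎

## 4 Properties of short paths

Here $G\in\mathcal G_k$ and $P$ is a short path with ends $a,b$. The given subgraphs in each statement are edge-disjoint. Lemmas 14–16 extend exchanges made for $k=4$ in [6]. Related splittings of a path and a cycle appear in [2].

**Lemma 14.** *If $R$ is a rescuer of $P$, then $P+R$ has a $k$-pc decomposition.*

*Proof.* Any leftover subgraph with even degrees decomposes into cycles, so we may ignore it.

First let $R$ be a cycle longer than $k$. Let $x$ be a vertex of $R\cap P$ nearest to an end of $P$, say at distance $i$ from $a$. Let $A$ be a subpath of $R$ of length $i+1$ starting at $x$.

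If $A$ met $P$ in another vertex $y$, then $|A(x,y)|+|P(x,y)|\le(i+1)+(k-1-2i)=k-i$. This forces $i=0$, and then both paths would be the edge $xy$. So $P(b,x)+A$ and $P(a,x)+(R-E(A))$ are paths, of lengths $k$ and $|R|-1$.

Now let $R=C+C'$, with $C\cap P=\{x\}$. Suppose that $C'$ meets $P$. It contains two edge-disjoint paths $E_1,E_2$ from $C-x$ to $P-x$ with no inner vertex on $P+C$. Each $E_j$, with either arc of $C$, gives an $a$–$b$ path, and we are done if one of these is long.

Otherwise both $E_j$ start at the vertex opposite to $x$ and end at vertices $x_j$ with $|P(x,x_j)|=k/2+|E_j|$. These vertices lie on the same side of $x$. So $E_1+E_2+P(x_1,x_2)$ is a closed trail of length $2\max|E_j|<k$, which is impossible.

Suppose that $C'$ avoids $P$. It suffices to split $R$ into two paths from $x$ of length at least $k$, and extend them by $P(a,x)$ and $P(b,x)$. Follow $C$ from $x$ in both directions, along paths $\alpha_1,\alpha_2$, to the first vertices $w_1,w_2$ of $C'$. If $w_1=w_2$, extend $\alpha_1$ by $|\alpha_2|$ edges of $C'$, and extend $\alpha_2$ by the rest.

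If $w_1\ne w_2$, let $\beta,\gamma$ be the $w_1$–$w_2$ arcs of $C'$, and let $\eta$ be the rest of $C$. If $\alpha_1+\alpha_2+\beta$ or $\alpha_1+\alpha_2+\gamma$ is longer than $k$, the first case applies. Otherwise $\beta,\gamma,\eta$ all have length $k-|\alpha_1|-|\alpha_2|$. By Observation 1 they are internally disjoint and have length at least $k/2$, so $|\alpha_2|<|\gamma|$. Extend $\alpha_1+\beta$ by $|\alpha_2|$ edges of $\gamma$, and extend $\alpha_2+\eta$ by the rest of $\gamma$. The two paths have lengths $k$ and $2|\gamma|$. ∎

In the next two lemmas, $Q$ is a $T$-path with ends $a',b'\notin\{a,b\}$. A subgraph is *resolvable* if it contains two edge-disjoint long $T$-paths whose ends are $a,b,a',b'$.

**Lemma 15.** *If $Q$ meets $P$ and $P+Q$ is not resolvable, then they meet in exactly one vertex $x$. If $h(x)<(k-1)/2$, then $Q$ is a building path at $x$. Otherwise one of $Q(x,a')$ and $Q(x,b')$ has length $(k-1)/2$.*

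*Proof.* Suppose that the first and last vertices $y,y'$ of $Q$ on $P$ differ. Name the ends so that $y$ is first from $a'$, the order on $P$ is $a,y,y',b$, and $|P(a,y)|<(k-1)/2$. By Observation 2, $P(b,y)+Q(y,a')$ is long.

The remaining edges contain a path $R+Q(y',b')$, where $R$ is an $a$–$y'$ path different from $P(a,y')$. If this path is short, then $|R|=|P(a,y')|$, and $P(a,y')+Q(y',b')$ is short too. Observation 2 gives $|R|\le(k-1)/2$, contrary to Observation 1. So $P+Q$ is resolvable.

Hence there is one common vertex $x$. Let $a$ be an end of $P$ nearest to it. Both parts of $Q$ have length at least $k-1-h(x)$. If $h(x)<(k-1)/2$, either part forms a long path with $P(b,x)$. So both form short paths with $P(a,x)$, as claimed. If $h(x)=(k-1)/2$ and both parts are longer than this, any exchange at $x$ gives two long paths. ∎

**Lemma 16.** *Let $C$ be a $k$-cycle meeting $P$ in exactly one vertex $x$, and suppose that $Q$ meets $C$ and avoids $x$. If $k$ is odd or $Q$ avoids $P$, then $P+C+Q$ is resolvable.*

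*Proof.* By Lemma 15 we may assume that $Q$ meets $P$ at most once. Name its ends so that the first vertex $y$ from $a'$ on $P+C$ lies on $C$. Split $P$ at $x$ into $P_1,P_2$, with $P_2$ avoiding $Q$. If $k$ is even, let $P_2$ be the longer part.

Let $A_1,A_2$ be the $x$–$y$ arcs of $C$. Put $R_j=P_1+A_j+Q(y,a')$, and let $S_j$ be a path between the ends of the trail $P_2+A_j+Q(y,b')$, contained in it. Then $S_j$ begins with $P_2$ and the first edge of $A_j$. It suffices to find $j$ such that $R_j$ and $S_{3-j}$ are long.

If $k$ is even, both $S_j$ are long by Observation 2. If both $R_j$ are short, then $y$ is opposite to $x$ and $|Q(y,a')|<k/2$. This cannot happen for both ends of $Q$, since $|Q|\ge k-1$.

If $k$ is odd, then $R_1$ and $R_2$ have different lengths, so they are not both short. The paths $S_1,S_2$ go by different routes from $x$ to the last vertex of $Q$ on $C$, so by Observation 1 they are not both short. Finally, $R_j$ and $S_j$ share an edge, so by Observation 2 they are not both short. The required $j$ exists. ∎

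*Proof of Lemma 8.* We use the following remark.

$(*)$ *Let a closed trail be edge-disjoint from a short path and pass exactly once through its center. If it contains no rescuer of the path, then it is a $k$-cycle meeting the path only in the center.*

Indeed, decompose the trail into cycles. The one through the center has length $k$ and meets the path only there, and no other cycle can meet it.

Below, $C$ is any free cycle meeting $P$. By optimality it has length $k$, so it meets $P$ in one vertex $z$. We examine each kind of member, and show in particular that none meets $C-z$ if $z\ne v$.

**Free cycles.** Another free cycle meeting $C-z$ would give a rescuer if it avoided $z$, and would contradict Observation 1 if it contained $z$.

**Paths.** Let $Q\ne P$ be a $T$-path of the state, possibly that of a pair. By optimality, neither $P+Q$ nor $P+C+Q$ is resolvable. If $Q$ meets $P$, Lemma 15 gives type (a) or the statement in (ii). In particular, a short $Q$ meets $P$ at most in $v$.

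Suppose that $Q$ meets $C-z$. By Lemma 16 it contains $z$. Short paths and halves of building paths are shortest paths, so they meet $C$ only once. Hence $z=v$, and $Q=L+N$ is long, where $L$ is a leg ending at $v$.

Let $x$ be the last vertex of $N$ on $C$, and split $N=A+\tau$ at $x$. Let $c,c'$ be the shorter and longer $v$–$x$ arcs of $C$, and put $\delta=|c|$. The path $L+c'+\tau$ is long, so $c+A$ contains no rescuer of $P$. By $(*)$, $|A|=k-\delta$. Now $c'+A$ is a cycle longer than $k$ and rescues $P$. So $L+c+\tau$ must be short, which gives $|\tau|=r-\delta$. Since $c+A$ and $c'+A$ are cycles, $x$ is the only vertex of $Q$ on $C-v$. This is type (c).

**Pairs that are not lassos.** Let $(P',R)$ be such a pair meeting $P$ or $C$. Their union contains no long path between two of the four ends. Otherwise we could redecompose it with at most one exposed path and no pair.

If $P$ and $P'$ were disjoint, a connecting path together with their longer parts would be such a long path. So they have the same center $v$. Furthermore, no path outside $E(P+P')$ in the union joins two vertices of $P+P'$. Such a path would give a route of length greater than $r$ from some end to $v$ that avoids another leg, and hence a long path.

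Thus $R$ meets $P+P'$ in exactly one vertex, which is on $P'$. If $R$ met $C-z$, that vertex would be $z=v$. A path in $R$ from $v$ to its first vertex on $C-v$ would then form, with one of the two arcs of $C$, a cycle longer than $k$. This cycle would turn the pair into a lasso, contrary to optimality. So the pair meets $P$ and $C$ only in $v$.

**Lassos.** Let $(P',Z)$ be a lasso with center $v'$. We already know that $P'$ avoids $P-v$ and $C-z$.

Suppose that $v'\ne v$ and that $Z$ meets $P$ or $C$. Then $Z$ or $C+Z$ contains two edge-disjoint paths $W_1,W_2$ from a vertex $x\in P$ to $v'$. At most one edge at $v'$ lies on a leg from $a$, at most one lies on a leg from $b$, and these edges differ. So we can label the paths such that the last edge of $W_1$ is on no leg from $a$, and that of $W_2$ is on no leg from $b$.

Then $P(a,x)+W_1$ and $P(b,x)+W_2$ contain paths from $a$ and $b$ to $v'$ of length greater than $r$. Adding the legs of $P'$ gives two long paths, a contradiction. From now on $v'=v$.

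*Suppose that $Z$ meets $P-v$.* Let $x$ be a common vertex nearest to an end of $P$, say $a$, and let $A_1,A_2$ be the $v$–$x$ arcs of $Z$. The path $P(a,x)+A_1$, followed by a leg of $P'$, is long. Hence $P(v,x)+A_2$ contains no rescuer of the short path formed by $P(b,v)$ and the other leg of $P'$. By $(*)$, $A_2$ has length $k-\operatorname{dist}(v,x)$ and meets $P$ only in its ends. The same holds for $A_1$. This is type (b).

*Suppose that $Z$ meets $C-z$ and $z=v$.* Follow $Z$ from $v$, along an arc $A_1$, to the first vertex $x$ of $C-v$. Let $A_2$ be the other arc, and let $c,c'$ be the shorter and longer $v$–$x$ arcs of $C$. Since $|A_1|\ge k-|c|$, the cycle $c'+A_1$ rescues $P'$. By $(*)$, $c+A_2$ is a $k$-cycle. Then $c'+A_2$ has length less than $2k$ and is a cycle too. So $x$ is the only vertex of $Z$ on $C-v$, and by symmetry $|A_1|=|A_2|=k-|c|$. This is type (b).

*Suppose that $Z$ meets $C-z$ and $z\ne v$,* say $z\in P(a,v)$. As $Z$ meets $P-v$ at most once, it has an arc $A$ from $v$ to $C-z$ with no inner vertex on $P+C$. Together with $P(v,z)$ and a suitable arc of $C$, it forms a cycle $R$ longer than $k$.

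The path $P(a,z)$, the other arc of $C$ and the rest of $Z$ contain an $a$–$v$ path that is not a leg. With a leg of $P'$ it forms a long path. The two remaining legs form a short path rescued by $R$, contrary to optimality. ∎

## 5 Concluding remarks

Corollary 4 covers every finite lower bound on the odd distance. The graphs in part 2 of Theorem 3 do have odd vertices, so we leave open the complexity for Eulerian graphs of girth less than $k$. The case $k=3$ of part 1 is related to Pálvölgyi's hardness result for partial orientations with prescribed degrees [9].

We claim no new case of Gallai's conjecture. A $k$-pc decomposition of $G$ has at most $|E(G)|/k$ members, but some of them may be cycles. A natural next question is which graphs in $\mathcal G_k$ decompose into paths of length at least $k$ alone.
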